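\documentclass[10pt]{article}
\usepackage{fullpage,parskip}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mb}{\mathbf}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fn}{\mathbb{F}_n}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\tr}{\operatorname{tr}}

\title{A nonparametric two-sample test for random graphs\\ with arbitrarily slowly growing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

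\begin{abstract}
We study tests of whether two independent generalized random dot product graphs have the same latent position distribution. A kernel statistic computed from the adjacency spectral embeddings is known to match the one computed from the true latent positions, on the scale of the null fluctuations, when the average degree grows faster than $\sqrt n\log n$. We show that this can fail at degree $O(\sqrt n)$, and we construct a statistic for which it holds whenever the average degree diverges, however slowly. At bounded degree no statistic has this property in general. We derive the limiting null distribution, with the alignment of the two graphs estimated from the data and with no assumption on eigenvalue multiplicities. This gives an asymptotically valid test with the optimal separation rate $n^{-1/2}$. At bounded degree the same separation rate is attainable above the Kesten--Stigum threshold, and that threshold cannot be lowered.
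\end{abstract}

\section{Introduction}
Given independent samples in $\R^d$, the kernel test of \citet{gretton} addresses the problem
\[
X_1,\dots,X_n\sim F,\quad Y_1,\dots,Y_m\sim G;\qquad H_0\colon F=G\quad\text{against}\quad H_A\colon F\ne G
\]
through an estimate $U_{n,m}(\mb X,\mb Y)$ of the squared maximum mean discrepancy. The null fluctuations of this estimate are of order $1/N$, where $N=mn/(m+n)$.

In this paper the two samples are hidden. They are the latent positions of two random graphs, and only the graphs are observed. \citet{tang} proposed to evaluate $U_{n,m}$ at the adjacency spectral embeddings $\hat{\mb X}$ and $\hat{\mb Y}$. Their main theorem states that, under the null hypothesis,
\begin{equation}\label{eq:tang}
(m+n)\bigl(U_{n,m}(\hat{\mb X},\hat{\mb Y})-U_{n,m}(\mb X,\mb Y\mb W_{n,m})\bigr)\longrightarrow0
\end{equation}
almost surely, for certain random orthogonal matrices $\mb W_{n,m}$. Under the alternative the same holds after division by $\log^2(m+n)$. The theorem requires dense random dot product graphs of comparable sizes whose second moment matrices have distinct eigenvalues. Its authors leave the limiting null distribution open. They also suspect that \eqref{eq:tang} fails when the average degree is $o(\sqrt n)$.

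The strongest extension that we know of is due to \citet{atp}, who allow negative and repeated eigenvalues. They prove that alignment matrices exist for which an analogue of \eqref{eq:tang} holds, provided the average degree is $\omega(\sqrt n\log n)$. For degrees $\omega(\log^4n)$ they prove it with the factor $m+n$ replaced by the average degree, which gives consistency but does not resolve the null fluctuations. They do not obtain a limiting null distribution. The issue matters in practice: \citet{alyakin} show that embedding noise can invalidate the test for graphs of different sizes, and propose a correction. The same $\sqrt n$ barrier appears when embeddings are used as regressors \citep{lilunde}. Tests based on finitely many subgraph counts can be calibrated \citep{shao,dan}, but they are not consistent against all alternatives.

We replace the plug-in statistic by a different estimate of the same discrepancy and prove the following.
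\begin{enumerate}
\item The equivalence with the statistic based on the true latent positions holds, in probability, as soon as both average degrees tend to infinity (Theorem~\ref{thm:main}). There is no condition on signs or multiplicities of eigenvalues, on $m/n$, or on the ratio of the degrees. For the Gaussian kernel the error has the optimal order, and for $m\asymp n$ the convergence is almost sure at degrees $\omega(\log^2n)$ (Proposition~\ref{prop:as}).
\item The statistic, minimized over alignments, has an explicit null limit. Subsampling gives a test whose size tends to the nominal level (to zero for Erd\H os--R\'enyi graphs) and which detects every separation $\omega(N^{-1/2})$ (Theorem~\ref{thm:test}).
\item The suspicion of Tang et al.\ is correct, so a new statistic is needed (Proposition~\ref{prop:ase}). Diverging degrees are necessary for the equivalence, whatever the statistic (Proposition~\ref{prop:lower}).
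\item At bounded degree, the separation rate $N^{-1/2}$ is still attainable above the Kesten--Stigum threshold. Below it, consistent testing is in general impossible (Theorem~\ref{thm:ks}).
\end{enumerate}

The idea is as follows. A spectral estimate of a latent position is a sum $\sum_jz_j$ over the neighbours of a vertex. Its contribution $\prod_je^{\ii t^\top z_j}$ to the empirical characteristic function has a bias of the order of the inverse degree. We use $\prod_j(1+\ii t^\top z_j)$ instead. If the weights $z_j$ are independent of the edges involved, the bias drops to $O(1/n)$ at every sparsity.

Several ingredients come from earlier work. The product is a graph analogue of the unbiased estimators of the characteristic function of a Poisson mixing distribution; see \citet{zhang}. Its Taylor coefficients are weighted star counts. Such counts were used, with sample splitting, by \citet{als} to estimate graphons consistently above the Kesten--Stigum threshold, assuming constant expected degree and simple eigenvalues. Our use of three vertex sets to find common coordinates follows \citet{aghk}. The analysis of the minimum over alignments is a minimum distance argument in the manner of \citet{pollard}, and the calibration is that of \citet{pr}. A related null limit for the Gromov--Wasserstein distance between observed discrete samples is given by \citet{rioux}.

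Section~\ref{sec:setting} sets up the model and the discrepancy. Section~\ref{sec:main} constructs the test and proves the main theorems. Section~\ref{sec:examples} gives examples showing that they are sharp. Section~\ref{sec:ext} treats unknown sparsity, almost sure convergence and bounded degrees. The longer proofs are in the appendix.

\section{Background and Setting}\label{sec:setting}
We use the generalized random dot product graph of \citet{grdpg}. Let $d=p+q$ and $\mb J=\operatorname{diag}(\mb I_p,-\mb I_q)$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the spectral norm. For a distribution $F$ on $\R^d$, let $\Sigma_F=\int xx^\top dF$, and let $\mb LF$ be the law of $\mb LX$ when $X\sim F$.

\begin{definition}
A compactly supported distribution $F$ is \emph{admissible} if $\Sigma_F$ is invertible and $x^\top\mb Jy\in[0,1]$ for all $x,y$ in its support. For $\alpha\in(0,1]$ we write $(\mb X,\mb A)\sim\mathrm{GRDPG}(F,n,\alpha)$ if the rows $X_1,\dots,X_n$ of $\mb X$ are i.i.d.\ with law $F$ and, given $\mb X$, the matrix $\mb A$ is the adjacency matrix of a simple graph whose edges are independent with probabilities $\mb P_{ij}=\alpha X_i^\top\mb JX_j$.
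\end{definition}

The model of \citet{tang} is the case $q=0$, $\alpha=1$. The law of $\mb A$ is unchanged if $F$ is replaced by $\mb QF$ with $\mb Q\in O(p,q)=\{\mb Q\colon\mb Q\mb J\mb Q^\top=\mb J\}$. The next definition reduces this ambiguity to the compact group $\cK=O(p)\times O(q)$.

\begin{definition}
Let $\mb S$ be positive definite and let $\mb C$ be symmetric with signature $(p,q)$. A \emph{normalizer} of $(\mb S,\mb C)$ is a matrix $\mb L$ such that $\mb L\mb C\mb L^\top=\mb J$ and $\mb L\mb S\mb L^\top$ commutes with $\mb J$.
\end{definition}

\begin{lemma}\label{lem:norm}
The normalizers of $(\mb S,\mb C)$ form a single coset $\cK\mb L$, and $\mb L$ can be chosen locally as a smooth function of $(\mb S,\mb C)$. In particular, let $(\mb S,\mb C)$ range over a compact set of such pairs, and let $(\mb S',\mb C')$ be at a sufficiently small distance $\eta$ from $(\mb S,\mb C)$. Then any normalizers $\mb L,\mb L'$ of the two pairs satisfy $\|\mb W^\top\mb L'-\mb L\|\le C\eta$ for some $\mb W\in\cK$, with a uniform constant $C$.
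\end{lemma}

Whenever $\Sigma_F$ is invertible we put $F^\circ=\mb LF$, where $\mb L$ is a normalizer of $(\Sigma_F,\mb J)$. This defines $F^\circ$ up to $\cK$, and $(\mb QF)^\circ=F^\circ$ up to $\cK$ for all $\mb Q\in O(p,q)$. If $q=0$ we may take $F^\circ=F$. If $\Fn$ is the empirical distribution of the $X_i$, then $\Fn^\circ$ is that of the rows of the spectral embedding of the noiseless matrix $\mb X\mb J\mb X^\top$. This is also the benchmark used by \citet{atp}.

\subsection{Two-sample hypothesis testing}
We observe the adjacency matrices of independent graphs $(\mb X,\mb A)\sim\mathrm{GRDPG}(F,n,\alpha)$ and $(\mb Y,\mb B)\sim\mathrm{GRDPG}(G,m,\beta)$, and we test
\[
H_0\colon F\simeq G\quad\text{against}\quad H_A\colon F\not\simeq G,
\]
where $F\simeq G$ means that $F=\mb QG$ for some $\mb Q\in O(p,q)$. Equivalently, $F^\circ=\mb WG^\circ$ for some $\mb W\in\cK$. The average degrees are of the orders
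\[
\Delta_A=n\alpha,\qquad\Delta_B=m\beta .
\]
The factors $\alpha$ and $\beta$ may depend on $n$ and $m$. They are taken as known except in \S\ref{sec:scaling}. We assume that the two graphs have the same signature $(p,q)$. When the degrees diverge this is no restriction and the signature need not be known, since Lemma~\ref{lem:weights} recovers it from each graph.

\subsection{Maximum mean discrepancy}
Let $\kappa$ be a characteristic, twice continuously differentiable, positive definite kernel on $\R^d$ that depends only on $|x-y|$. By Bochner's theorem, $\kappa(x,y)=\int e^{\ii t^\top(x-y)}d\Lambda(t)$ for a finite rotation invariant measure $\Lambda$ with $\int|t|^2d\Lambda<\infty$. Since $\kappa$ is characteristic, $\Lambda$ has full support \citep{srip}.

Let $\varphi_F$ be the characteristic function of $F$. Matrices act on functions by $(\mb Lf)(t)=f(\mb L^\top t)$, so that $\varphi_{\mb LF}=\mb L\varphi_F$. For $0<T\le\infty$ define
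\[
\|f\|_T^2=\int_{|t|\le T}|f|^2d\Lambda,\qquad
\mathrm d_T(f,g)=\min_{\mb W\in\cK}\|f-\mb Wg\|_T,\qquad
D_T(F,G)=\mathrm d_T(\varphi_{F^\circ},\varphi_{G^\circ}).
\]
For $T=\infty$ we write $\|\cdot\|_\Lambda$ and $D$. Thus $D(F,G)$ is the maximum mean discrepancy after the best alignment. The group $\cK$ acts by isometries, so $\mathrm d_T$ and $D_T$ satisfy the triangle inequality. Characteristic functions of compactly supported laws are analytic, so for every $T$ we have $D_T(F,G)=0$ if and only if $F\simeq G$.

Our benchmark is the \emph{oracle statistic} $D(\Fn,\Gm)$, where $\Gm$ is the empirical distribution of the $Y_k$. Its square is the $V$-statistic of \citet{gretton}, evaluated at the true normalized latent positions and minimized over alignments. The corresponding $U$-statistic is obtained by subtracting
\begin{equation}\label{eq:UV}
\frac{\kappa(0,0)-\|\varphi_{\Fn^\circ}\|_\Lambda^2}{n-1}+\frac{\kappa(0,0)-\|\varphi_{\Gm^\circ}\|_\Lambda^2}{m-1},
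\end{equation}
which does not depend on the alignment.

\section{Main Results}\label{sec:main}
Unless they are called fixed, $F$ and $G$ may vary with $n$ and $m$, subject to the following assumption. The signature and the kernel are always fixed.

\begin{assumption}\label{ass}
There is a constant $R$ such that $F=F^\circ$ and $G=G^\circ$ are supported in the ball of radius $R$, and $\Sigma_F,\Sigma_G\succeq R^{-1}\mb I$.
\end{assumption}

Every fixed pair of admissible distributions satisfies this after normalization, which does not change the graphs. We write $c,C$ for positive constants that may change from line to line. A quantity that is undefined on an event of vanishing probability, for instance because a matrix is singular, is set to zero there.

Since $\Sigma_{\Fn}-\Sigma_F=O_P(n^{-1/2})$, Lemma~\ref{lem:norm} gives a normalizer $\mb L=\mb I+O_P(n^{-1/2})$ of $(\Sigma_{\Fn},\mb J)$. Also $|\varphi_{\mb L\Fn}(t)-\varphi_{\Fn}(t)|\le R|t|\,\|\mb L-\mb I\|$ and $\Ex|\varphi_{\Fn}(t)-\varphi_F(t)|^2\le1/n$. Hence
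\begin{equation}\label{eq:rootn}
D(\Fn,F)=O_P(n^{-1/2}).
\end{equation}

We now estimate $\varphi_{\Fn^\circ}$ from $\mb A$. Divide the vertices, without looking at the graph, into sets $\cV_1,\cV_2,\cV_3$ whose sizes $n_1,n_2,n_3$ differ by at most one. Indices are read modulo $3$, and $n_*=n_1+n_2+n_3$. For $i\in\cV_a$, let $\mathcal N(i)$ be the set of neighbours of $i$ in $\cV_{a+1}$.

\emph{Step 1: weights.} For each $a$, consider the subgraph induced on $\cV_a$ and let $\bar k$ be its average degree. Delete all edges at vertices of degree greater than $\bar k^{5/4}$. Let the columns of $\mb U$ be orthonormal eigenvectors of the resulting adjacency matrix for the eigenvalues of modulus greater than $\bar k^{3/4}$. If $u_j$, $j\in\cV_a$, are the rows of $\sqrt{n_a}\,\mb U$, put $w_j=u_j/\max(1,|u_j|)$.

\emph{Step 2: common coordinates.} For $a\ne b$ let
\[
\hat{\mb C}_{ab}=\frac1{\alpha n_an_b}\sum_{i\in\cV_a}\sum_{j\in\cV_b}\mb A_{ij}w_iw_j^\top,\qquad
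\hat{\mb R}_1=\mb I,\quad\hat{\mb R}_2=\hat{\mb C}_{13}\hat{\mb C}_{23}^{-1},\quad\hat{\mb R}_3=\hat{\mb C}_{12}\hat{\mb C}_{32}^{-1}.
\]
For $j\in\cV_b$ put $v_j=\hat{\mb R}_bw_j/(\alpha n_b)$. Let $\hat{\mb C}$ be the symmetric part of $\hat{\mb R}_2\hat{\mb C}_{21}$, let
\[
\hat{\mb S}=\frac1{n_*}\sum_i\ \sum_{j,k\in\mathcal N(i),\,j\ne k}v_jv_k^\top,
\]
and let $\hat{\mb L}$ be a normalizer of $(\hat{\mb S},\hat{\mb C})$.

\emph{Step 3: the estimates.} With $z_j=\hat{\mb L}v_j$, define
\begin{equation}\label{eq:est}
\hat X_i=\sum_{j\in\mathcal N(i)}z_j,\qquad
\hat\varphi_A(t)=\frac1{n_*}\sum_i\prod_{j\in\mathcal N(i)}\bigl(1+\ii t^\top z_j\bigr).
\end{equation}

Define $\hat\varphi_B$ from $\mb B$ in the same way. Our test statistic is
\[
\hat D=\mathrm d_T(\hat\varphi_A,\hat\varphi_B).
\]
For a Gaussian kernel we take $T=\infty$. For any other kernel we take a sequence $T\to\infty$ with $T^2=O(\min(\Delta_A,\Delta_B))$. Once the weights are computed, each evaluation of $\hat\varphi_A$ takes time linear in the size of the graph.

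\subsection{Two technical lemmas}
The weights do not have to estimate the latent positions accurately. They only have to be correlated with them. Put
\[
\mb M_a=\frac1{n_a}\sum_{j\in\cV_a}w_jX_j^\top\mb J .
\]
We call weights $w_j\in\R^d$ \emph{proper} if $|w_j|\le1$, if they are computed from $\mb A$ without using any entry that joins two different sets among $\cV_1,\cV_2,\cV_3$, and if $\max_a\|\mb M_a^{-1}\|=O_P(1)$.

\begin{lemma}\label{lem:weights}
Suppose $\Delta_A\to\infty$. With probability tending to one, Step 1 retains exactly $p$ positive and $q$ negative eigenvalues for each $a$, and $\max_a\|\mb M_a^{-1}\|\le C$. In particular its weights are proper.
\end{lemma}

Define
\[
\varepsilon_A=\frac1{\sqrt{n\Delta_A}}+\frac1n\Bigl(\int_{|t|\le T}|t|^4d\Lambda\Bigr)^{1/2},
\]
and define $\varepsilon_B$ likewise. If $\Lambda$ has a finite fourth moment, as it does for Gaussian and inverse multiquadric kernels, then $\varepsilon_A\asymp(n\Delta_A)^{-1/2}$. Otherwise the integral is $o(T^2)=o(n)$ by dominated convergence. In all cases $\varepsilon_A=o(n^{-1/2})$ when $\Delta_A\to\infty$.

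The next lemma is the heart of the paper. We state it in a form that also applies at bounded degree.

\begin{lemma}\label{lem:key}
Let $\cV_1,\cV_2,\cV_3$ be disjoint nonrandom sets of at least $cn$ vertices each, and let $\mathbb F$ be the empirical distribution of the latent positions in their union. Apply Steps 2 and 3 with proper weights. Suppose $\Delta_A\ge1$, and either $T^2=O(\Delta_A)$, or $\kappa$ is Gaussian and $\Delta_A\to\infty$. Then there is a random normalizer $\mb Q$ of $(\Sigma_{\mathbb F},\mb J)$ such that $e_A=\hat\varphi_A-\varphi_{\mb Q\mathbb F}$ satisfies
\[
\|e_A\|_T=O_P(\varepsilon_A),\qquad\int_{|t|\le T}|e_A|\,d\Lambda=O_P\bigl((n\Delta_A)^{-1/2}\bigr),
\]
and such that $n_*^{-1}\sum_i|\hat X_i-\mb QX_i|^2=O_P(1/\Delta_A)$.
\end{lemma}

Both lemmas are proved in the appendix. The mechanism behind Lemma~\ref{lem:key} is that, given $\mb X$ and the weights, the sets $\mathcal N(i)$ are independent. For $i\in\cV_a$, the product of $1+\ii s^\top w_j/(\alpha n_{a+1})$ over $j\in\mathcal N(i)$ has mean $\exp(\ii s^\top\mb M_{a+1}X_i)+O(1/n)$ and variance $O(1/\Delta_A)$. The errors in the weights therefore enter only through the three $d\times d$ matrices $\mb M_a$, and Step 2 removes these up to an error of order $(n\Delta_A)^{-1/2}$.

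\subsection{A functional central limit theorem for $\hat\varphi_A$}
Fix $F=F^\circ$ and write $\varphi=\varphi_F$ and $\Sigma_F=\operatorname{diag}(\Sigma_+,\Sigma_-)$. We regard $L^2(\Lambda)$ as a real Hilbert space. For a matrix $\mb E$ put $\partial_{\mb E}f(t)=t^\top\mb E\nabla f(t)$. The bound $|e^{\ii u}-1-\ii u|\le\min(2|u|,u^2/2)$ and dominated convergence give
\begin{equation}\label{eq:diff}
\|(\mb I+\mb E)\varphi_H-\varphi_H-\partial_{\mb E}\varphi_H\|_\Lambda=o(\|\mb E\|)\qquad(\mb E\to0),
\end{equation}
uniformly over distributions $H$ on the ball of radius $R$.

For $x=(x_+,x_-)\in\R^p\times\R^q$, let $\mb E_x$ be the unique solution of $\Sigma_+\mb E_x+\mb E_x\Sigma_-=-x_+x_-^\top$, and put
\[
\mb H_x=\begin{pmatrix}0&\mb E_x\\ \mb E_x^\top&0\end{pmatrix},\qquad
\psi_x(t)=e^{\ii t^\top x}-\varphi(t)+\partial_{\mb H_x}\varphi(t).
\]
The last term is absent if $q=0$. For $X\sim F$ the element $\psi_X$ of $L^2(\Lambda)$ is bounded and centred. Let $\mathbb Z$ be a centred Gaussian element with the same covariance.

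\begin{theorem}\label{thm:clt}
Let $F$ be fixed. There are normalizers $\mb Q_n$ of $(\Sigma_{\Fn},\mb J)$ such that $\sqrt n(\varphi_{\mb Q_n\Fn}-\varphi)\Rightarrow\mathbb Z$ in $L^2(\Lambda)$. If $\Delta_A\to\infty$, there are random $\mb W_n\in\cK$ such that also
\[
\sqrt n\,(\mb W_n\hat\varphi_A-\varphi)\,1\{|t|\le T\}\Rightarrow\mathbb Z .
\]
\end{theorem}
\begin{proof}
Choose a smooth normalizer $\mb Q(\Sigma)$ of $(\Sigma,\mb J)$ near $\Sigma_F$, with $\mb Q(\Sigma_F)=\mb I$. Differentiating $\mb Q\mb J\mb Q^\top=\mb J$ shows that the derivative at $\Sigma_F$ in a direction $\dot\Sigma$ has skew-symmetric diagonal blocks and off-diagonal blocks of the form $\mb E,\mb E^\top$. Multiplying $\mb Q(\Sigma)$ on the left by a smooth $\cK$-valued function, we may assume that the diagonal blocks vanish. The off-diagonal block of $\mb Q\Sigma\mb Q^\top$ is identically zero, so $\Sigma_+\mb E+\mb E\Sigma_-+\dot\Sigma_{+-}=0$. Therefore
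\[
\mb Q_n:=\mb Q(\Sigma_{\Fn})=\mb I+\frac1n\sum_i\mb H_{X_i}+O_P(n^{-1}).
\]
Apply \eqref{eq:diff} with $H=\Fn$, and use $\Ex|\nabla\varphi_{\Fn}(t)-\nabla\varphi(t)|^2\le R^2/n$. This gives $\varphi_{\mb Q_n\Fn}-\varphi=n^{-1}\sum_i\psi_{X_i}+o_P(n^{-1/2})$ in $L^2(\Lambda)$. The first claim follows from the central limit theorem in Hilbert space. The second follows from Lemmas~\ref{lem:weights} and~\ref{lem:key}, with $\mb W_n=\mb Q_n\mb Q^{-1}$.
\end{proof}

\subsection{Valid and consistent testing}
The effect of minimizing over alignments depends on the symmetries of $F$. Let $\cS=\{\mb O\in\cK\colon\mb OF=F\}$. Let $\mathfrak k$ be the Lie algebra of $\cK$, and let $\Pi$ be the orthogonal projection of $L^2(\Lambda)$ onto the orthogonal complement of $\{\partial_{\mb E}\varphi\colon\mb E\in\mathfrak k\}$. Define
\[
\Psi(f,g)=\min_{\mb O\in\cS}\|\Pi(f-\mb Og)\|_\Lambda,\qquad
\cL_\rho=\Psi\bigl(\sqrt\rho\,\mathbb Z_1,\sqrt{1-\rho}\,\mathbb Z_2\bigr)\quad(0\le\rho\le1),
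\]
where $\mathbb Z_1,\mathbb Z_2$ are independent copies of $\mathbb Z$. If $\cS=\{\mb I\}$, then $\cL_\rho^2$ is a weighted sum of independent $\chi^2_1$ variables, the weights being the eigenvalues of the covariance of $\Pi\psi_X$.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass} holds and $\Delta_A,\Delta_B\to\infty$.
\begin{enumerate}
\item[(a)] Under the null and the alternative alike,
\begin{align*}
\hat D-D_T(\Fn,\Gm)&=O_P(\varepsilon_A+\varepsilon_B)=o_P(N^{-1/2}),\\
\hat D^2-D(\Fn,\Gm)^2&=O_P\bigl((n\Delta_A)^{-1/2}+(m\Delta_B)^{-1/2}+\Lambda\{|t|>T\}\bigr).
\end{align*}
\item[(b)] If $F\simeq G$ are fixed, then
\begin{equation}\label{eq:main}
N\bigl(\hat D^2-D(\Fn,\Gm)^2\bigr)\longrightarrow0\quad\text{in probability}.
\end{equation}
If moreover $m/(m+n)\to\rho\in[0,1]$, then $\sqrt N\hat D\Rightarrow\cL_\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\mb Q$ and $\mb Q'$ be the normalizers that Lemma~\ref{lem:key} provides for the two graphs. For $\mb W\in\cK$ put $f_{\mb W}=\varphi_{\mb Q\Fn}-\mb W\varphi_{\mb Q'\Gm}$ and $\hat f_{\mb W}=\hat\varphi_A-\mb W\hat\varphi_B$. Then $\|\hat f_{\mb W}-f_{\mb W}\|_T\le\|e_A\|_T+\|e_B\|_T$. Since $|f_{\mb W}|\le2$, we also have
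\[
\bigl|\|\hat f_{\mb W}\|_T^2-\|f_{\mb W}\|_\Lambda^2\bigr|\le4\int_{|t|\le T}(|e_A|+|e_B|)\,d\Lambda+(\|e_A\|_T+\|e_B\|_T)^2+4\Lambda\{|t|>T\}.
\]
Both bounds are uniform in $\mb W$. Now use Lemma~\ref{lem:key}, noting that $\varepsilon_A^2=o(1/n)$ and $1/n\le(n\Delta_A)^{-1/2}$.

(b) We may assume $F=G$, and by passing to subsequences we may assume $m/(m+n)\to\rho$. We first prove a deterministic statement. If $h\downarrow0$, if $T\to\infty$ or $T=\infty$, and if $f_h\to f$ and $g_h\to g$ in $L^2(\Lambda)$, then
\begin{equation}\label{eq:local}
h^{-1}\mathrm d_T(\varphi+hf_h,\varphi+hg_h)\longrightarrow\Psi(f,g).
\end{equation}
Note that $\cK$ acts continuously on $L^2(\Lambda)$, and that $\|\cdot\|_T\to\|\cdot\|_\Lambda$ uniformly on compact sets. If $\mb W_h=e^{\mb E_h}\mb O_h$ with $\mb E_h/h\to\mb E$ in $\mathfrak k$ and $\mb O_h\to\mb O$ in $\cS$, then \eqref{eq:diff} gives
\begin{equation}\label{eq:path}
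h^{-1}\|\varphi+hf_h-\mb W_h(\varphi+hg_h)\|_T\longrightarrow\|f-\mb Og-\partial_{\mb E}\varphi\|_\Lambda .
\end{equation}
The minimum of the right side over $\mb E$ and $\mb O$ is $\Psi(f,g)$. This proves the upper bound in \eqref{eq:local}.

For the lower bound let $\mb W_h$ be minimizers. Comparison with $\mb W=\mb I$ gives $\|\varphi-\mb W_h\varphi\|_T=O(h)$, so any subsequence has a further subsequence along which $\mb W_h\to\mb O\in\cS$. Let $\mathfrak m$ be a complement in $\mathfrak k$ of the Lie algebra of the closed subgroup $\cS$. By the inverse function theorem, $\mb W_h=e^{\mb E_h}\mb O_h$ with $\mb E_h\to0$ in $\mathfrak m$ and $\mb O_h\to\mb O$ in $\cS$. The linear map $\mb E\mapsto\partial_{\mb E}\varphi$ is injective on $\mathfrak m$, because $\partial_{\mb E}\varphi=0$ implies $e^{u\mb E}\varphi=\varphi$ for all real $u$. Hence, by \eqref{eq:diff}, $c\|\mb E_h\|\le\|\varphi-\mb W_h\varphi\|_T=O(h)$. Along a further subsequence $\mb E_h/h$ converges, and \eqref{eq:path} gives the lower bound.

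Now take $h=N^{-1/2}$. By Theorem~\ref{thm:clt}, suitable versions of $\sqrt N(\varphi_{\Fn^\circ}-\varphi,\varphi_{\Gm^\circ}-\varphi)$ converge in law to $(\sqrt\rho\,\mathbb Z_1,\sqrt{1-\rho}\,\mathbb Z_2)$. By \eqref{eq:local} and the extended continuous mapping theorem \citep[Theorem 1.11.1]{vw},
\begin{equation}\label{eq:oracle}
\sqrt N\bigl(D_T(\Fn,\Gm),\,D(\Fn,\Gm)\bigr)\Rightarrow(\cL_\rho,\cL_\rho).
\end{equation}
Together with the first bound in (a), this proves both claims.
\end{proof}

\begin{remark}
Equation \eqref{eq:main} also holds for the $U$-statistics, since substituting $\|\hat\varphi_A\|_T$ and $\|\hat\varphi_B\|_T$ in \eqref{eq:UV} changes it by $o_P(1/N)$. For dense graphs with $m\asymp n$ and $T\ge\sqrt n$, the second bound in (a) is $O_P(1/n)$ under any alternative. The corresponding almost sure bound of \citet{tang} is $o(n^{-1}\log^2n)$.
\end{remark}

We calibrate the test by subsampling. Choose integers $b_1,b_2\to\infty$ with
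\[
b_1+b_2=o(\Delta_A),\qquad\frac{b_2}{b_1+b_2}-\frac m{m+n}\to0 .
\]
Draw two disjoint sets of $b_1$ and $b_2$ vertices uniformly at random from the first graph. Let $\hat F^*$ and $\hat G^*$ be the empirical distributions of the corresponding $\hat X_i$ of \eqref{eq:est}, and put
\[
D^*=\Bigl(\frac{b_1b_2}{b_1+b_2}\Bigr)^{1/2}D(\hat F^*,\hat G^*).
\]
For a level $\gamma\in(0,1)$, let $\hat c$ be the $(1-\gamma)$-quantile of $D^*$ given $\mb A$. Let $\tau=N^{1/4}(\varepsilon_A+\varepsilon_B)^{1/2}$. This offset tends to zero and is needed only for Erd\H os--R\'enyi graphs, for which $\cL_\rho=0$.

\begin{theorem}\label{thm:test}
Suppose Assumption~\ref{ass} holds and $\Delta_A,\Delta_B\to\infty$. Reject $H_0$ when $\sqrt N\hat D>\hat c+\tau$.
\begin{enumerate}
\item[(a)] If $F\simeq G$ are fixed, the rejection probability tends to $\gamma$, unless $F$ is a point mass, in which case it tends to $0$.
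\item[(b)] If $\sqrt ND_T(F,G)\to\infty$, the rejection probability tends to $1$. This covers every fixed alternative and, for a Gaussian kernel, every sequence with $D(F,G)=\omega(N^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F^*,G^*,D_0^*$ be defined like $\hat F^*,\hat G^*,D^*$, with $X_i$ in place of $\hat X_i$. By Lemma~\ref{lem:key} and Markov's inequality, the root mean square of $|\hat X_i-\mb QX_i|$ over each subsample is $O_P(\Delta_A^{-1/2})$. So the second moment matrices of $\hat F^*$ and $\mb QF^*$ differ by $O_P(\Delta_A^{-1/2})$, and with probability tending to one the latter lies in a fixed compact set of positive definite matrices. Lemma~\ref{lem:norm} and the bound $|e^{\ii t^\top x}-e^{\ii t^\top y}|\le|t||x-y|$ give $D(\hat F^*,F^*)=O_P(\Delta_A^{-1/2})$. The same holds for $\hat G^*$. Hence
\begin{equation}\label{eq:sub}
D^*-D_0^*=O_P\bigl(\sqrt{(b_1+b_2)/\Delta_A}\bigr)=o_P(1).
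\end{equation}
Unconditionally, $F^*$ and $G^*$ are the empirical distributions of independent samples from $F$.

(b) By \eqref{eq:rootn} and \eqref{eq:sub}, $D^*=O_P(1)$, and so $\hat c=O_P(1)$. By \eqref{eq:rootn} and Theorem~\ref{thm:main}(a), $\hat D=D_T(F,G)+O_P(N^{-1/2})$. The claim follows.

(a) If $F$ is a point mass, then $D_T(\Fn,\Gm)=0$, so $\sqrt N\hat D=O_P(\tau^2)=o_P(\tau)$. Suppose then that $F$ is not a point mass, and pass to a subsequence on which $m/(m+n)\to\rho$. We show that $\cL_\rho$ has a continuous distribution function.

Let $\mathcal H_0$ be the closed span of $\{\Pi\psi_x\colon x\in\operatorname{supp}F\}$. We claim that $\mathcal H_0\ne\{0\}$. Otherwise, for each $x$ in the support there is a matrix $\mb E$ with $e^{\ii t^\top x}-\varphi(t)=\partial_{\mb E}\varphi(t)$ for all $t$. The right sides span a finite-dimensional space, so the support is finite. The functions $e^{\ii t^\top y}$ are linearly independent over the polynomials. Comparing the coefficients of $e^{\ii t^\top x}$ gives $1-F\{x\}=\ii F\{x\}\,t^\top\mb Ex$, and hence $F\{x\}=1$, a contradiction.

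Each $\mb O\in\cS$ commutes with $\Sigma_F$ and satisfies $\mb O\partial_{\mb E}\varphi=\partial_{\mb O\mb E\mb O^\top}\varphi$. Hence $\mb O$ commutes with $\Pi$, and $\mb O\psi_x=\psi_{\mb Ox}$. It follows that $\cS$ preserves $\mathcal H_0$ and that $\Psi$ is symmetric, so we may assume $\rho>0$. Given $\mathbb Z_2$, the variable $\cL_\rho$ is the distance from $\xi=\sqrt\rho\,\Pi\mathbb Z_1$ to the compact set $\mathcal O=\sqrt{1-\rho}\,\cS\Pi\mathbb Z_2\subset\mathcal H_0$. The space $\mathcal H_0$ has an orthonormal basis $(e_l)$ in which the coordinates of $\xi$ are independent nondegenerate Gaussians. By Fubini's theorem, a Borel set that meets every line parallel to a given $e_l$ in a countable set is null for the law of $\xi$.

This applies to $\mathcal O$ itself, which lies on a sphere. Next let $r>0$. If $f\in\mathcal H_0$ is at distance $r$ from $\mathcal O$, it has a nearest point $g\in\mathcal O$ with $\pm\langle e_l,g-f\rangle>0$ for some $l$ and some sign. For given $l$ and sign, such $f$ form a Borel set, and $f\pm ue_l$ is at distance less than $r$ from $\mathcal O$ for all small $u>0$. So on any line parallel to $e_l$ the points of this set are isolated from one side, and are countable. Thus $\cL_\rho$ has no atoms.

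Let $H$ be the distribution function of $\cL_\rho$. The quantity $\mathbb P(D_0^*\le u\mid\mb X,\mb A)$ is a $U$-statistic of order $b_1+b_2$ in the $X_i$ with values in $[0,1]$. Its variance is at most $(b_1+b_2)/n\to0$, and its mean tends to $H(u)$ by \eqref{eq:oracle}. By \eqref{eq:sub}, $\mathbb P(D^*\le u\mid\mb A)\to H(u)$ in probability. Hence for each small $\eta>0$, with probability tending to one, $\hat c$ lies between the $(1-\gamma-\eta)$- and $(1-\gamma+\eta)$-quantiles of $H$. Since $\sqrt N\hat D-\tau\Rightarrow\cL_\rho$, the result follows.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Erd\H os--R\'enyi graphs and the plug-in statistic}
The first example confirms the failure of \eqref{eq:tang} anticipated by \citet{tang}. It also shows that the degree condition of \citet{atp} is sharp for the plug-in statistic, up to the logarithm. The proof is in \S\ref{app:ase}.

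\begin{proposition}\label{prop:ase}
Let $d=1$, $F=G=\delta_1$, $m=2n$ and $\beta=\alpha$, with $\log n\le n\alpha=O(\sqrt n)$. Let $\kappa$ be Gaussian, and let $\hat{\mb X},\hat{\mb Y}$ be the adjacency spectral embeddings, signed to be nonnegative. Then $U_{n,m}(\mb X,\mb Y)=0$, whereas with probability tending to one
\[
(m+n)\,U_{n,m}(\alpha^{-1/2}\hat{\mb X},\alpha^{-1/2}\hat{\mb Y})\ge c\,n/(n\alpha)^2 .
\]
\end{proposition}

\subsection{Lower bounds for arbitrary statistics}
\begin{proposition}\label{prop:lower}
Let $d=1$.
\begin{enumerate}
\item[(a)] Let $F=G=\frac12(\delta_0+\delta_1)$, $m=n$ and $\beta=\alpha$, with $n\alpha$ bounded. Then no statistic $\hat D$ computed from $(\mb A,\mb B)$ satisfies \eqref{eq:main}.
\item[(b)] If $\Delta_A\ge1$, no statistic equals $D(\Fn,\Gm)+o_P((n\Delta_A)^{-1/2})$ along all sequences that satisfy Assumption~\ref{ass}.
\item[(c)] For no constant $C$ does a test of asymptotic level $\gamma<1$ have power tending to one along all such sequences with $D(F,G)\ge CN^{-1/2}$.
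\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $k$ and $k'$ be the numbers of ones in $\mb X$ and $\mb Y$, and let $k_0$ be the number of non-isolated vertices of $\mb A$. With probability tending to one, $k-k_0\ge cn$, $n-k\ge cn$, and
\[
D(\Fn,\Gm)^2=\|e^{\ii t}-1\|_\Lambda^2\,(k-k')^2/n^2 .
\]
Given $(\mb A,\mb B,\mb Y)$, the law of $k$ is $\pi(k)\propto\binom{n-k_0}{k-k_0}(1-\alpha)^{k(k-1)/2}$. Where $k-k_0$ and $n-k$ exceed $cn/2$, the second differences of $\log\pi$ are at least $-C/n$. For $k$ in the above range and $0\le j\le\sqrt n$, it follows that $\pi(k+j)+\pi(k-j)\ge2\sqrt{\pi(k+j)\pi(k-j)}\ge c\pi(k)$. Summing over $j$ gives $\pi(k)\le C/\sqrt n$. The inequality $N|\hat D^2-D(\Fn,\Gm)^2|\le\eta$ confines $k$ to at most $C\sqrt{\eta n}+2$ values. Its probability is therefore at most $C\sqrt\eta+o(1)$, which is bounded away from one for small $\eta$.

(b) Let $G=\delta_{1/2}$, and compare $F=\delta_{1/2}$ with $F=\delta_{1/2+h}$, where $h=(n\Delta_A)^{-1/2}$. The oracle statistic is $0$ in the first case and at least $ch$ in the second. The Kullback--Leibler divergence between the two laws of the data is $O(n^2\alpha h^2)=O(1)$, so they cannot be distinguished with vanishing error.

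(c) Say $n\le m$. Let $G=\frac12(\delta_0+\delta_1)$ and $F=G+h(\delta_1-\delta_0)$, with $h$ a large multiple of $n^{-1/2}$. Then $D(F,G)=h\|e^{\ii t}-1\|_\Lambda$ for large $n$. But $F^{\otimes n}$ and $G^{\otimes n}$ are mutually contiguous, so power tending to one would force the size to tend to one.
\end{proof}

\section{Extensions}\label{sec:ext}
\subsection{Scaling case}\label{sec:scaling}
If $\alpha$ and $\beta$ are unknown, the identifiable null hypothesis is that $F\simeq cG$ for some $c>0$, where $cG$ is the dilation of $G$. To test it, replace every normalizer $\mb L$ of a pair $(\mb S,\mb C)$ by $\mb L/\tr(\mb L\mb S\mb L^\top)^{1/2}$. Then $D_T$ becomes invariant under dilations, and the vectors $z_j$ no longer depend on $\alpha$.

Theorems~\ref{thm:clt}, \ref{thm:main} and~\ref{thm:test} hold for this hypothesis with the same proofs, because the rescaled normalizers again satisfy Lemma~\ref{lem:norm}. The only change is in the derivative computed in Theorem~\ref{thm:clt}. With $F$ dilated so that $\tr\Sigma_F=1$, the matrix $\mb H_x$ is replaced by $\mb H_x-\frac12(|x|^2-1)\mb I$.

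The sequences $T,b_1,b_2,\tau$ require only the orders of magnitude of $\Delta_A$ and $\Delta_B$. They may be computed from the observed average degrees, rounded to powers of two. With probability tending to one, each rounded degree takes one of a bounded number of nonrandom values of the right order, and the bounds on $\hat D$ and $\hat c$ in the proofs hold for these values simultaneously.

\subsection{Almost sure convergence}
The results of \citet{tang} and \citet{atp} for known sparsity are almost sure statements. For comparison we record an almost sure version of Theorem~\ref{thm:main}, proved in \S\ref{app:as}.

\begin{proposition}\label{prop:as}
Let $\kappa$ be Gaussian, $m=m_n\asymp n$, and $\Delta=\min(\Delta_A,\Delta_B)=\omega(\log n)$. Then almost surely
\[
\hat D-D(\Fn,\Gm)=O\Bigl(\sqrt{\frac{\log n}{n\Delta}}+\frac{\log n}n\Bigr).
\]
If $F\simeq G$ and $\Delta=\omega(\log^2n)$, then \eqref{eq:main} holds almost surely.
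\end{proposition}

\subsection{Bounded degrees}
At bounded degree the oracle statistic cannot be reproduced, by Proposition~\ref{prop:lower}(a). Its separation rate can still be attained, because Lemma~\ref{lem:key} needs only proper weights. Let $\lambda_{\min}(F)$ and $\lambda_{\max}(F)$ be the extreme eigenvalues of $\Sigma_{F^\circ}$. They are the extreme moduli of the nonzero eigenvalues of the integral operator with kernel $x^\top\mb Jy$ on $L^2(F)$. The Kesten--Stigum condition is $\Delta_A\lambda_{\min}(F)^2>\lambda_{\max}(F)$.

\begin{theorem}\label{thm:ks}
Fix $\delta\in(0,1)$ and $T<\infty$, and suppose $(p,q)$ is known.
\begin{enumerate}
\item[(a)] There is a choice of vertex sets and weights with the following property. If Assumption~\ref{ass} holds, $\Delta_A$ and $\Delta_B$ are bounded, and
\[
(1-\delta)\Delta_A\lambda_{\min}(F)^2\ge\lambda_{\max}(F),\qquad(1-\delta)\Delta_B\lambda_{\min}(G)^2\ge\lambda_{\max}(G),
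\]
then $\hat D=D_T(F,G)+O_P(N^{-1/2})$ as $m,n\to\infty$. Hence, for any $r_N\to\infty$, the test that rejects when $\sqrt N\hat D>r_N$ has size tending to zero, and has power tending to one if $\sqrt ND_T(F,G)\ge2r_N$.
\item[(b)] For every $\theta<1$ there are fixed $F\not\simeq G$ and a constant $\Delta=\Delta_A=\Delta_B$ such that both distributions satisfy $\Delta\lambda_{\min}^2>\theta\lambda_{\max}$, and no test of asymptotic level $\gamma<1$ is consistent against $(F,G)$.
\end{enumerate}
\end{theorem}

The proof is in \S\ref{app:ks}. Compared with the consistency theorem of \citet{als}, part (a) gives the root-$n$ rate, and it needs neither constant expected degree nor simple eigenvalues. Their algorithm, however, is efficient and also applies to graphons of infinite rank, while our weights come from a search over $e^{o(n)}$ candidates.

\section{Discussion}
For graphs of fixed rank, the $\sqrt n$ barrier in kernel two-sample testing is caused by the bias of the plug-in statistic. Once that bias is removed, observing the graphs is asymptotically as good, for this test, as observing the latent positions whenever the degrees diverge.

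Some questions remain. The level in Theorem~\ref{thm:test} is attained for each fixed $F$. We do not claim uniformity, since the symmetry group $\cS$ changes discontinuously with $F$. Our results are asymptotic, and we have not studied the choice of subsample sizes in finite graphs. At bounded degree we have neither a polynomial-time procedure nor an exact calibration; by Lemma~\ref{lem:key}, any efficient construction of proper weights would supply the former. Finally, we have not treated the hypothesis of equality up to projection considered by \citet{tang}.

\appendix
\section{Additional Proofs}
When only the first graph is involved we write $\Delta=\Delta_A$.

\textbf{Proof of Lemma~\ref{lem:norm}.}
The matrix $\mb H=\mb S^{-1/2}\mb C\mb S^{-1/2}$ has signature $(p,q)$. Let $\mb O$ be an orthogonal matrix whose first $p$ columns span its positive spectral subspace. Then $\Theta=\mb O^\top\mb H\mb O$ is block diagonal, $\mb J\Theta$ is positive definite, and
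\[
\mb L=(\mb J\Theta)^{-1/2}\mb O^\top\mb S^{-1/2}
\]
satisfies $\mb L\mb C\mb L^\top=\mb J$ and $\mb L\mb S\mb L^\top=(\mb J\Theta)^{-1}$. So $\mb L$ is a normalizer, as is every element of $\cK\mb L$. Zero is not an eigenvalue of $\mb H$, so its positive spectral projection is a smooth function of $(\mb S,\mb C)$. Hence $\mb O$ and $\mb L$ can locally be chosen smoothly.

Let $\mb L'=\mb Q\mb L$ be another normalizer. Then $\mb Q\in O(p,q)$, and so $\mb L'\mb S\mb L'^\top\mb J=\mb Q(\mb L\mb S\mb L^\top\mb J)\mb Q^{-1}$. Both $\mb L'\mb S\mb L'^\top\mb J$ and $\mb L\mb S\mb L^\top\mb J$ have positive spectral subspace $\R^p\times\{0\}$ and negative spectral subspace $\{0\}\times\R^q$. Thus $\mb Q$ preserves both subspaces, and $\mb Q\in\cK$. The last assertion follows by compactness. \qed

\textbf{Proof of Lemma~\ref{lem:weights}.}
We use the following theorem of \citet{llv}. Consider a graph on $n$ vertices with independent edges of probabilities $p_{ij}$, and let $k=n\max p_{ij}$. For $r\ge1$, the following holds with probability at least $1-n^{-r}$. If the weights of the edges at any set of at most $10n/k$ vertices are reduced arbitrarily, and $k'$ is the maximal degree of the resulting graph, then its adjacency matrix $\mb A'$ satisfies
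\begin{equation}\label{eq:llv}
\|\mb A'-\Ex\mb A\|\le Cr^{3/2}(\sqrt k+\sqrt{k'}).
\end{equation}

Let $\Sigma_a=n_a^{-1}\sum_{j\in\cV_a}X_jX_j^\top$. By Hoeffding's inequality, $\Sigma_a\succeq(2R)^{-1}\mb I$ outside an event of probability $Ce^{-cn}$. Condition on such an $\mb X$. The matrix $\mb P_a=(\mb P_{ij})_{i,j\in\cV_a}$ has $p$ positive and $q$ negative eigenvalues, all of modulus at least $c\Delta$. Its entries lie in $[0,\alpha]$, so their sum lies between $\|\mb P_a\|_F^2/\alpha\ge cn\Delta$ and $n\Delta$. By Chernoff's bound, $\bar k\asymp\Delta$ with probability $1-O(e^{-cn})$.

Each degree exceeds $2\Delta$ with probability at most $e^{-\Delta/3}$. So with probability $1-O(\Delta e^{-\Delta/3})$, at most $n_a/\Delta$ vertices have degree above $\bar k^{5/4}$. By \eqref{eq:llv} with $r=2$, the trimmed adjacency matrix is then within $C\Delta^{5/8}$ of $\mb P_a$, outside a further event of probability $n_a^{-2}$. Weyl's inequality gives the claim about the eigenvalues.

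By the Davis--Kahan theorem, $n_a^{-1}\sum_j|u_j-\mb HX_j|^2=o(1)$, where $\mb H=\mb O\Sigma_a^{-1/2}$ for some orthogonal $\mb O$. Projection onto the unit ball is $1$-Lipschitz, so
\[
\mb M_a\mb J=\mb H\cdot\frac1{n_a}\sum_{j\in\cV_a}\frac{X_jX_j^\top}{\max(1,|\mb HX_j|)}+o(1).
\]
Both $\mb H$ and $\mb H^{-1}$ are bounded, and the second factor is at least $c\Sigma_a$. Hence $\|\mb M_a^{-1}\|\le C$. \qed

\textbf{Proof of Lemma~\ref{lem:key}.}
Condition on $\mb X$ and the weights. By tightness it suffices to work on the event that $\max_a\|\mb M_a^{-1}\|\le K$ and $\Sigma_{\mathbb F}\succeq(2R)^{-1}\mb I$, with constants depending on $K$. Note that $\|\mb M_a\|\le R$. The edges between different sets $\cV_a$ are still independent with probabilities $\mb P_{ij}\le\alpha$. Put $\eta=(n\Delta)^{-1/2}$, so that $1/n\le\eta$.

For $i\in\cV_a$ write $b=b(i)=a+1$ and $\nu=\alpha n_b\asymp\Delta$. For $j\in\cV_b$ put $y_{ij}=\mb A_{ij}w_j/\nu$, $\mu_{ij}=\Ex y_{ij}$ and $\zeta_{ij}=y_{ij}-\mu_{ij}$. All the $y_{ij}$ are independent, and
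\begin{equation}\label{eq:basic}
\sum_j\mu_{ij}=\mb M_bX_i,\qquad|\mu_{ij}|\le\frac1{n_b},\qquad\sum_j\Ex|y_{ij}|^2\le\frac1\nu .
\end{equation}

\emph{The matrices of Step 2.} The matrix $\hat{\mb C}_{ab}$ has mean $\mb M_a\mb J\mb M_b^\top$, and its entries have variance at most $1/(\alpha n_an_b)=O(\eta^2)$. Therefore
\[
\hat{\mb R}_b=\mb M_1\mb M_b^{-1}+O_P(\eta),\qquad\hat{\mb C}=\mb C+O_P(\eta),\qquad\text{where }\mb C=\mb M_1\mb J\mb M_1^\top .
\]
Let $\mb S_i=\sum_{j\ne k}y_{ij}y_{ik}^\top$. By \eqref{eq:basic}, $\Ex\mb S_i=\mb M_bX_iX_i^\top\mb M_b^\top+O(1/n)$. Also
\[
\mb S_i-\Ex\mb S_i=\sum_{j\ne k}\bigl(\zeta_{ij}\mu_{ik}^\top+\mu_{ij}\zeta_{ik}^\top+\zeta_{ij}\zeta_{ik}^\top\bigr),
\]
and the three sums have mean squared Frobenius norms at most $1/\nu$, $1/\nu$ and $2/\nu^2$. The $\mb S_i$ are independent, and $\hat{\mb S}=n_*^{-1}\sum_i\hat{\mb R}_{b(i)}\mb S_i\hat{\mb R}_{b(i)}^\top$. Hence
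\[
\hat{\mb S}=\mb S+O_P(\eta),\qquad\text{where }\mb S=\mb M_1\Sigma_{\mathbb F}\mb M_1^\top .
\]
Fix a normalizer $\mb L$ of $(\mb S,\mb C)$. Then $\mb Q_0=\mb L\mb M_1$ is a normalizer of $(\Sigma_{\mathbb F},\mb J)$. By Lemma~\ref{lem:norm} there is a random $\mb W\in\cK$ with $\mb W^\top\hat{\mb L}=\mb L+O_P(\eta)$. Put
\[
\mb Q=\mb W\mb Q_0,\qquad\Gamma_b=\mb Q_0\mb M_b^{-1},\qquad\hat\Gamma_b=\mb W^\top\hat{\mb L}\hat{\mb R}_b .
\]
Under our conditioning the $\Gamma_b$ are nonrandom and bounded, and $\hat\Gamma_b=\Gamma_b+O_P(\eta)$. Since $\hat X_i=\mb W\hat\Gamma_b\sum_jy_{ij}$, the claim about the $\hat X_i$ follows from \eqref{eq:basic}.

\emph{The products.} Let $Z_i(s)=\prod_j(1+\ii s^\top y_{ij})$, so that $\hat\varphi_A(\mb Wt)=n_*^{-1}\sum_iZ_i(\hat\Gamma_{b(i)}^\top t)$. We bound the bias, the variance and the gradient of $Z_i$.

We have $\Ex Z_i(s)=\prod_j(1+\ii s^\top\mu_{ij})$, and $|(1+\ii u)e^{-\ii u}-1|\le u^2/2$ for real $u$. So by \eqref{eq:basic},
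\begin{equation}\label{eq:bias}
\bigl|\Ex Z_i(s)-e^{\ii s^\top\mb M_bX_i}\bigr|\le e^{|s|^2/(2n_b)}-1\le\frac{C|s|^2}n\,e^{C|s|^2/\Delta}.
\end{equation}
Next, $\Ex|Z_i(s)|^2=\prod_j(1+\Ex(s^\top y_{ij})^2)\le e^{|s|^2/\nu}$ and $|\Ex Z_i(s)|\ge1$. Hence
\begin{equation}\label{eq:var}
\Ex|Z_i(s)-\Ex Z_i(s)|^2\le e^{|s|^2/\nu}-1\le\frac{C|s|^2}\Delta\,e^{C|s|^2/\Delta}.
\end{equation}
Finally, with $k_i=|\mathcal N(i)|$,
\[
\sup_{|s|\le r}|\nabla Z_i(s)|\le g_i(r):=\frac{k_i}\nu\Bigl(1+\frac{r^2}{\nu^2}\Bigr)^{k_i/2}.
\]
A sum $k$ of independent Bernoulli variables with $\Ex k\le\nu$ satisfies $\Ex[k^2x^k]\le(\nu x+\nu^2x^2)e^{\nu(x-1)}$ for $x\ge1$, as one sees by expanding $k^2$. Taking $x=1+r^2/\nu^2$ and using $\nu\ge c$ gives
\begin{equation}\label{eq:grad}
\Ex g_i(r)^2\le Ce^{Cr^2/\Delta}.
\end{equation}

\emph{Conclusion.} On the event $\max_b\|\hat\Gamma_b-\Gamma_b\|\le1$, we have for all $t$
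\begin{equation}\label{eq:dec}
|e_A(\mb Wt)|\le E_1(t)+\max_b\|\hat\Gamma_b-\Gamma_b\|\,E_2(t),
\end{equation}
where
\[
E_1(t)=\Bigl|\frac1{n_*}\sum_i\bigl(Z_i(\Gamma_{b(i)}^\top t)-e^{\ii t^\top\mb Q_0X_i}\bigr)\Bigr|,\qquad E_2(t)=\frac{|t|}{n_*}\sum_ig_i(C|t|).
\]
By \eqref{eq:bias}--\eqref{eq:grad} and the independence of the $Z_i$,
\[
(\Ex E_1(t)^2)^{1/2}\le C\Bigl(\eta|t|+\frac{|t|^2}n\Bigr)e^{C|t|^2/\Delta},\qquad(\Ex E_2(t)^2)^{1/2}\le C|t|\,e^{C|t|^2/\Delta}.
\]
If $T^2=O(\Delta)$, the exponential factor is bounded on $|t|\le T$. If $\kappa$ is Gaussian, then so is $\Lambda$, and $\int(1+|t|^4)e^{C|t|^2/\Delta}d\Lambda$ stays bounded as $\Delta\to\infty$. In either case $E_1$ is $O_P(\varepsilon_A)$ in $L^2$ and $O_P(\eta)$ in $L^1$, and $E_2$ is $O_P(1)$ in both, the norms being taken with respect to $\Lambda$ on $|t|\le T$. These norms are rotation invariant, so the random matrix $\mb W$ in \eqref{eq:dec} has no effect. \qed

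\subsection{Proof of Proposition~\ref{prop:ase}}\label{app:ase}
Let $v=\mb 1/\sqrt n$ and $\mb E=\mb A-\Delta vv^\top$. Since $\Delta\ge\log n$, the maximal degree is $O_P(\Delta)$, and \eqref{eq:llv} gives $\|\mb E\|=O_P(\sqrt\Delta)$. Let $(\lambda,u)$ be the leading eigenpair of $\mb A$. By the Davis--Kahan theorem $|u-v|=O_P(\Delta^{-1/2})$, so $v^\top u=1-O_P(1/\Delta)$. Since $v^\top\mb Ev=O_P(1)$, we get $\lambda=\Delta(v^\top u)^2+u^\top\mb Eu=\Delta+O_P(1)$. The vector $x=\alpha^{-1/2}\hat{\mb X}=\mb Au/\sqrt{\alpha\lambda}$ therefore satisfies
\[
|x-\mb 1-\zeta|=O_P(\sqrt n/\Delta),\qquad\text{where }\zeta=\mb E\mb 1/\Delta .
\]
Up to a shift of $1/n$, the entries of $\zeta$ are the centred degrees divided by $\Delta$. A centred degree has variance $(1+o(1))\Delta$ and fourth moment $O(\Delta^2)$. The squares of two different centred degrees have covariance $\operatorname{Var}((\mb A_{12}-\alpha)^2)\le\alpha$. Hence $|\zeta|^2=(1+o_P(1))n/\Delta$ and $\sum_i\zeta_i^4=O_P(n/\Delta^2)$.

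Write $\kappa(r,s)=e^{-(r-s)^2/(2\sigma^2)}$ and $g(r)=(r-1)e^{-(r-1)^2/(4\sigma^2)}$. The function $g^2$ is a linear combination of $\kappa(\cdot,1)$ and $\partial_s^2\kappa(\cdot,s)|_{s=1}$, so it belongs to the reproducing kernel Hilbert space of $\kappa$. As $g$ is Lipschitz and $|g(1+r)-r|\le Cr^2$, we have $\sum_i(g(x_i)-\zeta_i)^2=O_P(n/\Delta^2)$. Thus
\[
\frac1n\sum_ig(x_i)^2=\frac{1+o_P(1)}\Delta .
\]
For the second graph the corresponding average is $(1+o_P(1))/(2\Delta)$. Testing against $g^2$ shows that the squared discrepancy between the two embedded samples, which is their $V$-statistic, is at least $c/\Delta^2$ with probability tending to one. By the formula \eqref{eq:UV} and the bound $1-\kappa(r,s)\le C(r-s)^2$, the $U$-statistic differs from it by $O_P(1/(n\Delta))=o_P(\Delta^{-2})$. \qed

\subsection{Proof of Proposition~\ref{prop:as}}\label{app:as}
We use Bernstein's inequality in Hilbert space \citep{pinelis}. If $\xi_i$ are independent and centred, $\|\xi_i\|\le B$ and $\sum\Ex\|\xi_i\|^2\le v$, then $\|\sum\xi_i\|\le C(\sqrt{v\log n}+B\log n)$ with probability $1-O(n^{-2})$. Let $\eta'$ be the rate in the statement.

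Since $\Delta=\omega(\log n)$, the exceptional events in the proof of Lemma~\ref{lem:weights} have probability $O(n^{-2})$. We may therefore follow the proof of Lemma~\ref{lem:key} with a fixed $K$. Each bound below holds with probability $1-O(n^{-2})$.

Bernstein's inequality gives $\hat{\mb C}_{ab}-\Ex\hat{\mb C}_{ab}=O(\eta')$. Since $\mathbb P(k_i>2\nu)\le e^{-\nu/3}$, we have $k_i\le2\nu$ for all $i$. When $k_i\le2\nu$, we have $\|\mb S_i\|_F\le4$, $|Z_i(s)|\le e^{|s|^2/\nu}$ and $g_i(r)\le2e^{r^2/\nu}$. In particular $\|E_2\|_\Lambda\le C$.

Multiply the centred variables $\mb S_i-\Ex\mb S_i$ and $\Gamma_{b(i)}(Z_i-\Ex Z_i)\in L^2(\Lambda)$ by $1\{k_i\le2\nu\}$. The results are independent over $i$, are bounded by $C$, and have second moments $O(1/\Delta)$. By the Cauchy--Schwarz inequality their means are $O(e^{-\nu/6})=O(1/n)$. Bernstein's inequality and \eqref{eq:bias} give $\hat{\mb S}-\mb S=O(\eta')$ and $\|E_1\|_\Lambda=O(\eta')$. So $\|e_A\|_\Lambda=O(\eta')$ by \eqref{eq:dec}, and the same holds for $e_B$. The Borel--Cantelli lemma gives the first claim.

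The same inequality, used in the proof of \eqref{eq:rootn}, gives $D(\Fn,\Gm)=O(\sqrt{\log n/n})$ almost surely when $F\simeq G$. The left side of \eqref{eq:main} is then $O(\log n/\sqrt\Delta+\log^{3/2}n/\sqrt n)$. \qed

\subsection{Proof of Theorem~\ref{thm:ks}}\label{app:ks}
(a) We may take $\Sigma_F$ diagonal, and we write $\mb J\Sigma_F=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. The operator $\mathcal Pf(x)=\int x^\top\mb Jy\,f(y)\,dF(y)$ on $L^2(F)$ has norm $\lambda_{\max}\le1$, and the coordinate function $x_r$ is an eigenfunction with eigenvalue $\lambda_r$. The hypothesis implies $\Delta\ge1$. By Lemma~\ref{lem:key} and \eqref{eq:rootn}, it suffices to construct proper weights.

We guess labels on a small set of vertices, propagate them along self-avoiding paths, and select a guess using fresh edges. The second moment calculation is that of \citet{ks}, and the use of self-avoiding paths follows \citet{mas}.

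\emph{Construction.} Let $\ell=\lceil\log\log n\rceil$. Partition the vertices into $\cV_1,\cV_2,\cV_3$ of size $\lfloor\delta n/8\rfloor$ each, a set $\cV_*$ of size $k=\lceil n/\ell\rceil$, and a remainder $\cV_0$ of size $n_0$. For large $n$ we have $n_0\ge(1-\delta/2)n$, so
\begin{equation}\label{eq:theta}
\frac{\lambda_{\max}}{n_0\alpha\lambda_r^2}\le\theta_0:=\frac{1-\delta}{1-\delta/2}<1\qquad(1\le r\le d).
\end{equation}
Fix $a\in\{1,2,3\}$. A \emph{candidate} is a pair $\xi\in\{\pm1\}^{\cV_*\times\{1,\dots,d\}}$ and $h\in\{1,\dots,n\}^d$. For $i\in\cV_a$ it defines
\[
u_{ir}=\sum\mb A_{iv_1}\mb A_{v_1v_2}\cdots\mb A_{v_{\ell-1}v_\ell}\,\xi_{v_\ell r},\qquad w_{ir}=d^{-1/2}\chi(u_{ir}/h_r).
\]
Here the sum runs over distinct $v_1,\dots,v_{\ell-1}\in\cV_0$ and $v_\ell\in\cV_*$, and $\chi$ is the projection onto $[-1,1]$. We select the candidate that maximizes the least singular value $\sigma_{\min}$ of
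\[
\hat{\mb C}_{aa}=\frac1{\alpha n_a^2}\sum_{i,j\in\cV_a}\mb A_{ij}w_iw_j^\top .
\]
The resulting weights satisfy $|w_i|\le1$ and use no entry joining two of $\cV_1,\cV_2,\cV_3$. It remains to bound $\mb M_a^{-1}$.

\emph{A good candidate exists.} For the analysis, draw the signs $\xi_{vr}$ independently given $(\mb X,\mb A)$, with means $X_{vr}/R$. Then $\Ex[u_{ir}\mid X_i]=c_rX_{ir}$, where
\[
c_r=\frac{n_0!}{(n_0-\ell+1)!}\,\frac{k(\alpha\lambda_r)^\ell}R=(1+o(1))\frac k{Rn_0}(n_0\alpha\lambda_r)^\ell .
\]
By \eqref{eq:theta}, $n_0\alpha|\lambda_r|\ge1/\theta_0$. So $|c_r|\to\infty$, while $|c_r|=n^{o(1)}$.

Expand $\Ex u_{ir}^2$ over pairs of paths from $i$. If the union of two paths is a tree, they share their first $j$ edges and are disjoint afterwards. For $j<\ell$ there are at most $n_0^{2\ell-j-2}k^2$ such pairs, and each contributes
\[
\alpha^{2\ell-j}\lambda_r^{2(\ell-j)}\langle1,\mathcal P^j(x_r^2/R^2)\rangle_{L^2(F)}\le\alpha^{2\ell-j}\lambda_r^{2(\ell-j)}\lambda_{\max}^j .
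\]
Their total is at most $Cc_r^2\theta_0^j$. The pairs with $j=\ell$ contribute at most $n_0^{\ell-1}k(\alpha\lambda_{\max})^\ell\le Cc_r^2\ell\theta_0^\ell$. If the union is not a tree and has $v$ vertices other than $i$, it has at least $v+1$ edges. There are at most $(\ell+1)^\ell$ patterns of coincidences between two paths, so these pairs contribute at most
\begin{equation}\label{eq:cyc}
(\ell+1)^\ell\Delta^{2\ell}/n=o(1)
\end{equation}
in absolute value. Hence $\Ex(u_{ir}/c_r)^2\le C$.

For $i\ne i'$, vertex-disjoint paths from $i$ and from $i'$ give independent terms. If two such paths meet and have $v$ vertices other than $i$ and $i'$, their union has at least $v+1$ edges. So the covariance of $u_{ir}X_{is}$ and $u_{i'r}X_{i's}$ is at most $2R^2$ times \eqref{eq:cyc} in absolute value. It follows that
\[
\frac1{n_a}\sum_{i\in\cV_a}\frac{u_{ir}}{c_r}X_{is}-(\Sigma_F)_{rs}\longrightarrow0\quad\text{in }L^2 .
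\]

Fix $K\ge1$ and take $h_r=\lceil K|c_r|\rceil$, which is at most $n$ for large $n$. From $|u-h_r\chi(u/h_r)|\le u^2/h_r$ and the bound on $\Ex(u_{ir}/c_r)^2$, this candidate satisfies
\[
\Ex\bigl\|\sqrt d\,\operatorname{diag}(h_r/c_r)\,\mb M_a\mb J-\Sigma_F\bigr\|\le C/K+o(1),
\]
with $C$ independent of $K$. Thus, with probability at least $1-C/K-o(1)$, some candidate has $\sigma_{\min}(\mb M_a)\ge c/K$, and hence $\sigma_{\min}(\mb M_a\mb J\mb M_a^\top)\ge c/K^2$.

\emph{The selected candidate is good.} Condition on $\mb X$ and on all entries of $\mb A$ outside $\cV_a\times\cV_a$. This fixes the weights of every candidate. For each candidate, $\hat{\mb C}_{aa}$ has mean $\mb M_a\mb J\mb M_a^\top+O(1/n)$. By Bernstein's inequality it deviates from its mean by more than $\eta\in(0,1)$ with probability at most $Ce^{-c\eta^2n}$. There are $2^{dk}n^d=e^{o(n)}$ candidates, so $\hat{\mb C}_{aa}-\mb M_a\mb J\mb M_a^\top=o_P(1)$ uniformly over them. With probability at least $1-C/K-o(1)$, the selected candidate therefore has
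\[
R\,\sigma_{\min}(\mb M_a)\ge\sigma_{\min}(\mb M_a\mb J\mb M_a^\top)\ge c/K^2 .
\]
As $K$ is arbitrary, $\|\mb M_a^{-1}\|=O_P(1)$, and the weights are proper.

(b) For $0<\lambda<1/2$ let $F_\lambda$ be uniform on the two points $(1/\sqrt2,\pm\sqrt\lambda)$, with $q=0$. Then $\lambda_{\max}=1/2$ and $\lambda_{\min}=\lambda$. The graph is a symmetric two-block model with edge probabilities $a/n$ and $b/n$, where $a=\Delta(1/2+\lambda)$ and $b=\Delta(1/2-\lambda)$. \citet{mns} prove that if $(a-b)^2<2(a+b)$, this model and the Erd\H os--R\'enyi graph with edge probability $(a+b)/(2n)$ are mutually contiguous. Here the condition reads $\Delta\lambda^2<1/2$, and $a+b=\Delta$ does not depend on $\lambda$.

Take $\Delta=4$ and distinct positive $\lambda,\lambda'$ with $\Delta\lambda^2,\Delta\lambda'^2\in(\theta/2,1/2)$. The laws of $(\mb A,\mb B)$ under the null $(F_\lambda,F_\lambda)$ and under the alternative $(F_{\lambda'},F_\lambda)$ are then mutually contiguous. A test whose power tends to one must have size tending to one. \qed

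\end{document}
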